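\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Wind}{\operatorname{Wind}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[The Franks--Salazar property in higher dimensions]{Failure of the Franks--Salazar property in higher dimensions}
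\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hamiltonian diffeomorphism of a closed surface, no proper locally maximal invariant set contains all of the periodic points. Cristofaro-Gardiner and Prasad proved this, deduced from it their generalization of the Le Calvez--Yoccoz theorem, and asked how far their results extend to higher dimensions.

We show that the statement is false in every dimension $2n \geq 4$. There are smooth counterexamples on nine-point blow-ups of $\CP^2$, on the K3 surface, and on every irrational linear symplectic torus. We also show that their compactness theorem for low-action holomorphic curves needs no hypothesis on the topology of the curves, and we make it quantitative. It follows that the low-action curves that periodic Floer homology supplies in dimension two have no counterpart, of any genus, for our examples.
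\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Periodic points of a Hamiltonian diffeomorphism need not be dense. One can still ask whether they are linked to the rest of phase space through other compact invariant sets. On a surface they are: a proper compact invariant set that contains the periodic points can always be enlarged by an arbitrarily small amount. This was proved by Cristofaro-Gardiner and Prasad \cite{CGP}. Their argument has two halves. One turns holomorphic curves of low action into invariant sets, and is valid in all dimensions. The other produces such curves, and uses Floer theories that exist only in low dimensions.

The purpose of this paper is to show that the restriction on the dimension comes from the dynamics, and not just from the method. We begin with the dynamical results and then turn to holomorphic curves.

\subsubsection{The Franks--Salazar property}

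Let $\phi$ be a homeomorphism of a closed connected manifold $M$. A compact invariant set $\Lambda$ is \emph{locally maximal} if it has a neighborhood all of whose compact invariant subsets lie in $\Lambda$. Such a neighborhood is called \emph{isolating}. We say that $\phi$ has the \emph{Franks--Salazar property} if the only locally maximal compact invariant set containing every periodic point of $\phi$ is $M$.

Building on the theorem of Le Calvez--Yoccoz \cite{LCY} and its refinement by Franks \cite{Franks}, Salazar \cite{Salazar} established this property for area-preserving homeomorphisms of $S^2$. By \cite[Theorem 6]{CGP}, it holds for every Hamiltonian diffeomorphism of every closed surface. The other results on surface maps in \cite{CGP} are derived from that theorem, and the problem of extending them to higher dimensions is posed at the end of the introduction there. We prove the following.

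\begin{thm}\label{thm:main}
For every $n \geq 2$, there is a closed, simply connected symplectic manifold of dimension $2n$ with a smooth Hamiltonian diffeomorphism that does not have the Franks--Salazar property.
\end{thm}

The earlier results in higher dimensions that we know of are positive, and they impose strong dynamical assumptions. Ginzburg--G\"urel \cite{GG} treat Hamiltonian diffeomorphisms of $\CP^n$ with finitely many periodic points, and \c{C}ineli--Ginzburg--G\"urel--Mazzucchelli \cite{CGGM} treat dynamically convex Reeb flows with finitely many closed orbits. Theorem~\ref{thm:main} shows that some assumption, on the map or on the manifold, is necessary.

\subsubsection{Rational surfaces}

It would be natural to hope that the property survives on manifolds with many holomorphic curves. Our principal example shows that it does not. Normalize the symplectic form on $\CP^2$ so that a line has area $1$. The \emph{size} of a symplectic blow-up is the area of its exceptional sphere.

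\begin{thm}\label{thm:rational}
There exists $\epsilon_0 > 0$ with the following property. Suppose that $\epsilon_1, \ldots, \epsilon_9 \in (0, \epsilon_0)$ satisfy
\begin{equation}\label{eq:irrational}
\frac{\epsilon_1 - \epsilon_2}{3 - \epsilon_1 - \cdots - \epsilon_9} \notin \bQ.
\end{equation}
Then the blow-up of $\CP^2$ with sizes $\epsilon_1, \ldots, \epsilon_9$ has a Hamiltonian diffeomorphism without the Franks--Salazar property.
\end{thm}

Condition \eqref{eq:irrational} holds for almost every choice of sizes. The idea of the proof is to blow up nine points on a cubic curve and push two of them around the cubic in opposite directions. This gives a Hamiltonian diffeomorphism that, after a correction, translates a whole family of parallel symplectic tori by an irrational amount.

\subsubsection{Tori and the K3 surface}

On other manifolds, the property fails arbitrarily close to the identity. A \emph{Zehnder torus} in $(M^{2n}, \omega)$ is an embedded copy of $\bT^{2n-1} = \bR^{2n-1}/\bZ^{2n-1}$ on which $\omega$ restricts to a form with constant coefficients whose kernel is not spanned by a rational vector.

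\begin{thm}\label{thm:zehnder}
Suppose that a closed symplectic manifold contains a Zehnder torus. Then it has Hamiltonian diffeomorphisms without the Franks--Salazar property that are arbitrarily $C^\infty$-close to the identity.
\end{thm}

A symplectic form is \emph{rational} if its cohomology class is a real multiple of a rational class, and \emph{irrational} otherwise.

\begin{cor}\label{cor:tori}
The conclusion of Theorem~\ref{thm:zehnder} holds for every irrational linear symplectic form on $\bT^{2n}$, and for suitable symplectic forms on the K3 surface.
\end{cor}

\subsubsection{Low-action curves of arbitrary topology}

We now examine the two halves of the argument in \cite{CGP}, using the notation of that paper. Let $Y$ be a closed oriented manifold of dimension $2n+1$. A \emph{framed Hamiltonian structure} $\eta = (\lambda, \omega)$ consists of a $1$-form and a closed $2$-form with $\lambda \wedge \omega^n > 0$. It determines a vector field $R_\eta$ by $\lambda(R_\eta) = 1$ and $\omega(R_\eta, -) = 0$, whose flow we denote by $\phi^t_\eta$. An almost-complex structure $J$ on $\bR_a \times Y$ is \emph{adapted} if it is translation-invariant, satisfies $J\partial_a = R_\eta$, and restricts to an $\omega$-compatible complex structure on $\xi = \ker\lambda$. Write $\cD(Y)$ for the space of such pairs $(\eta, J)$, with the $C^\infty$ topology. Distances in $\bR \times Y$ are measured with the metric $da^2 + \lambda^2 + \omega(-, J-)$.

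For us, a \emph{$J$-holomorphic curve} is a proper $J$-holomorphic map $u: C \to \bR \times Y$ that is non-constant on each component, where $C$ is a non-empty Riemann surface without boundary. The genus and the number of ends may be infinite. The \emph{action} of $u$ is $\cA(u) = \int_C u^*\omega$. A constant is \emph{stable} if one value of it works for all pairs in a neighborhood of $(\eta, J)$.

\begin{thm}\label{thm:invariance}
Fix $(\eta, J) \in \cD(Y)$. There are stable constants $\epsilon, c > 0$ such that the following holds. If $u$ is a $J$-holomorphic curve with $\cA(u) \leq \epsilon$, then for all $(a,y) \in u(C)$ and $|t| \leq 1$, both of the points
$$(a + t, y) \quad\text{and}\quad (a, \phi^t_\eta(y))$$
lie within distance $c\,\cA(u)^{1/4}$ of $u(C)$.
\end{thm}

As we explain in Corollary~\ref{cor:limit}, this removes the Euler characteristic bound from the compactness theorem \cite[Theorem 4]{CGP}, a problem also raised in the introduction of that paper. So the first half of the argument holds without any topological restriction. The second half must therefore fail for our examples, and the next result says how.

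\begin{thm}\label{thm:nocurves}
Let $\phi$ be one of the diffeomorphisms constructed for Theorems~\ref{thm:main}--\ref{thm:zehnder}. Let $Y$ be its mapping torus, let $\eta = (dt, \omega_\phi)$ be the natural framed Hamiltonian structure, and let $J$ be adapted to $\eta$. Then there are a non-empty open set $O \subset Y$ and a constant $\hbar > 0$ with the following property.

For each $d \geq 1$ and each $(\eta', J')$ sufficiently close to $(\eta, J)$, depending on $d$, every $J'$-holomorphic curve that meets $\bR \times O$ and is positively asymptotic to closed orbits of period at most $d$ has action at least $\hbar$.
\end{thm}

The asymptotic condition means that, for every neighborhood $V$ of the union of these closed orbits, the part of $u(C)$ above some height lies in $\bR \times V$.

For a Hamiltonian diffeomorphism of a surface, by contrast, \cite[Proposition 2.1]{CGP} provides such curves of action at most $d^{-1/2}$ through a dense set of points, for all large $d$, all nondegenerate Hamiltonian perturbations, and generic $J'$. Theorem~\ref{thm:nocurves} shows that this is false in dimension four, even if the curves may have any topology and $d^{-1/2}$ is replaced by any sequence tending to zero.

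\subsection{Further results and remarks}

\subsubsection{The work of Zehnder, Herman, and Usher}

Zehnder \cite{Zehnder} found energy levels without closed orbits in irrational tori. Herman \cite{Herman} used them to disprove the smooth closing lemma for Hamiltonian flows, and Usher \cite{Usher} found such hypersurfaces in many other manifolds, including the K3 surface. Theorem~\ref{thm:zehnder} starts from these examples.

They are not counterexamples to the Franks--Salazar property as they stand. For a Hamiltonian that depends only on the coordinate normal to the tori, a region without periodic points is filled by invariant tori that accumulate on its boundary. These have to be destroyed without creating periodic points.

Theorem~\ref{thm:rational} needs a different source of aperiodicity, because rational surfaces contain no Zehnder tori. Indeed, the image of $H_2(\bT^3)$ in the homology of a four-manifold is isotropic for the intersection form. For a Zehnder torus it has rank at least two, since the periods of $\omega$ on it are incommensurable. This is impossible when $b^+ = 1$.

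\subsubsection{Irrational blow-ups}

The closest precedent that we know for the construction behind Theorem~\ref{thm:rational} is Schmitz's counterexample to Lagrangian Poincar\'e recurrence \cite{Schmitz}. He uses nodal slides in an irrational blow-up to obtain a Hamiltonian diffeomorphism that permutes Lagrangian tori by an irrational rotation. Building symplectomorphisms by moving the balls of a blow-up is also a known technique; see for example \cite{LLW}. We need in addition to control the map on an entire neighborhood of a symplectic torus, which is why two balls are moved.

\subsubsection{Comparison with the Fish--Hofer method}

The compactness theorem in \cite{CGP} follows Fish--Hofer \cite{FH}. It bounds the local area of a curve from above and then applies Gromov compactness, and both steps use the topological hypothesis. The proof of Theorem~\ref{thm:invariance} uses no upper bound on area. It transports a lower bound along the flow by Stokes' theorem, in the spirit of Prasad's construction of invariant measures from holomorphic curves \cite{Prasad}.

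\subsubsection{What remains open}

Our results do not settle the whole of the higher-dimensional problem. First, all of our symplectic forms are irrational, a possibility that does not arise on a surface. Remark~\ref{rem:rational} explains why the construction needs this. We do not know whether the Franks--Salazar property holds on $\CP^n$, or for Reeb flows in higher dimensions.

Second, \cite[Theorem 1]{CGP} draws the weaker conclusion that the complement of a proper compact invariant set is never minimal. Our examples do not refute this in higher dimensions. Their complementary open sets contain compact invariant sets, although none that stay close to the boundary.

\subsection{Outline of article}

In \S\ref{sec:dynamics} we deduce Theorems~\ref{thm:main}--\ref{thm:zehnder} and Corollary~\ref{cor:tori} from two existence results, Propositions~\ref{prop:zehnder} and \ref{prop:blowup}. These are established in \S\ref{sec:zehnder} and \S\ref{sec:blowup}. Theorems~\ref{thm:invariance} and \ref{thm:nocurves} are proved in \S\ref{sec:curves}. The appendix contains a standard cutoff lemma.

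\section{Proofs of the dynamical results}\label{sec:dynamics}

The plan is as follows. We first find a Hamiltonian diffeomorphism that acts on an open set $N \times D$, where $N$ is closed and $D$ is a disk, by a map of $N$ without periodic points. We can then move the disk factor as we please without creating periodic points. We use this freedom to make every orbit in a smaller disk travel a definite distance away from its boundary.

Our convention for Hamiltonian vector fields is $\omega(X_H, -) = dH$. The letter $D$ always denotes an open disk centered at the origin in the standard symplectic plane.

\subsection{Existence of aperiodic tubes}

\begin{defn}
Let $\psi$ be a symplectomorphism of $(M^{2n}, \omega)$. An \emph{aperiodic tube} for $\psi$ is an open set $W \subset M$, identified symplectically with $N \times D$ for a closed symplectic manifold $N^{2n-2}$, such that for some $q \geq 1$:
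\begin{enumerate}[(a)]
\item the sets $W, \psi(W), \ldots, \psi^{q-1}(W)$ are pairwise disjoint;
\item $\psi^q|_W = R \times \id$, where $R: N \to N$ has no periodic points.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:zehnder}
If $M$ contains a Zehnder torus, then there are Hamiltonian diffeomorphisms of $M$ with an aperiodic tube that are arbitrarily $C^\infty$-close to the identity.
\end{prop}

\begin{prop}\label{prop:blowup}
There exists $\epsilon_0 > 0$ such that, for all $\epsilon_1, \ldots, \epsilon_9 \in (0, \epsilon_0)$ satisfying \eqref{eq:irrational}, the blow-up of $\CP^2$ with these sizes has a Hamiltonian diffeomorphism with an aperiodic tube.
\end{prop}

\subsection{Isolating the boundary of a tube}

\begin{lem}\label{lem:disk}
Let $L$ be a concentric open disk with $\overline{L} \subset D$. There are arbitrarily $C^\infty$-small functions with compact support in $D$ whose time-one maps $\kappa$ satisfy the following:
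\begin{enumerate}[(a)]
\item $\kappa(L) = L$;
\item some compact set $K_0 \subset L$ meets every $\kappa$-orbit in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling, $L$ is the unit disk. Put $\rho = 1 - x^2 - y^2$, and let $G$ be a compactly supported function that equals $y\rho$ near $\overline{L}$. On $\overline{L}$, the Hamiltonian flow $\phi_G^t$ satisfies
$$\dot x = \rho - 2y^2, \qquad \dot y = 2xy, \qquad \dot\rho = -2x\rho.$$
The last equation shows that it preserves $L$.

We claim that every flow line in $L$ meets $\{\rho \geq 1/2\}$. Its closure is a compact flow-invariant subset of $\overline{L}$, on which $\rho$ attains a positive maximum. At a maximum point,
$$0 = \frac{d}{dt}\log\rho = -2x, \qquad 0 \geq \frac{d^2}{dt^2}\log\rho = -2(\rho - 2y^2).$$
Thus $\rho \geq 2y^2 = 2(1 - \rho)$ there, so the maximum is at least $2/3$. This proves the claim.

For any $\tau > 0$, let $\kappa = \phi_G^\tau$, which is the time-one map of $\tau G$. By the claim, (b) holds with
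$$K_0 = \bigcup_{0 \leq t \leq \tau} \phi_G^t(\{\rho \geq 1/2\}).$$
\end{proof}

\begin{prop}\label{prop:insert}
Let $\psi$ be a Hamiltonian diffeomorphism of a closed symplectic manifold $M$. If $\psi$ has an aperiodic tube, then it is a $C^\infty$ limit of Hamiltonian diffeomorphisms without the Franks--Salazar property.
\end{prop}

\begin{proof}
Let $W = N \times D$ be the tube, and take $L$, $\kappa$, $K_0$ from Lemma~\ref{lem:disk}. Since $N$ is closed, the function generating $\kappa$ pulls back to a compactly supported function on $W$. Hence $\id \times \kappa$ extends by the identity to a $C^\infty$-small Hamiltonian diffeomorphism $\widehat\kappa$ of $M$. Define
$$\phi = \psi \circ \widehat\kappa, \qquad U = \bigcup_{j=0}^{q-1} \psi^j(N \times L), \qquad \Lambda = M \setminus U.$$
The map $\widehat\kappa$ is the identity on $\psi^j(W)$ for $0 < j < q$. Therefore $\phi$ permutes the sets $\psi^j(N \times L)$ cyclically, and
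$$\phi^q|_W = R \times \kappa.$$
In particular, $\Lambda$ is a non-empty proper compact invariant set.

A periodic orbit in $U$ would give a periodic point of $R \times \kappa$, and hence one of $R$. So $\Lambda$ contains every periodic point of $\phi$.

Finally, the compact set $K = N \times K_0 \subset U$ meets every orbit in $U$. Its complement is an open neighborhood of $\Lambda$, and every invariant subset of this neighborhood is disjoint from $U$. So $\Lambda$ is locally maximal.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:zehnder}}

Theorem~\ref{thm:rational} follows from Propositions~\ref{prop:blowup} and \ref{prop:insert}. Theorem~\ref{thm:zehnder} follows from Propositions~\ref{prop:zehnder} and \ref{prop:insert}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ and $\phi$ from Theorem~\ref{thm:rational}. Let $\Lambda \neq M$ be a locally maximal set containing the periodic points, with isolating neighborhood $V$. The manifold $M \times \CP^{n-2}$ is simply connected, and $\phi \times \id$ is Hamiltonian. Its periodic points lie in $\Lambda \times \CP^{n-2}$, which has the isolating neighborhood $V \times \CP^{n-2}$.
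\end{proof}

\subsection{Proof of Corollary~\ref{cor:tori}}

\begin{proof}
Regard a linear symplectic form as an isomorphism $\omega: \bR^{2n} \to (\bR^{2n})^*$. A primitive integral covector $\ell$ defines a map $\bT^{2n} \to \bR/\bZ$. Its fibers are tori with characteristic direction $\omega^{-1}\ell$, and they are Zehnder tori unless this direction is rational.

Suppose that the direction is rational for every $\ell$. For the standard covectors, write $\omega^{-1}\ell_i = c_i w_i$ with $c_i \in \bR$ and $w_i \in \bQ^{2n}$. The $w_i$ form a basis. Since $\omega^{-1}(\sum_i \ell_i) = \sum_i c_i w_i$ also has rational direction, all of the ratios $c_i/c_j$ are rational. Then $\omega$ is rational. So every irrational linear torus contains a Zehnder torus.

Now take $n = 2$, with $\omega$ irrational and $\ell$ chosen as above. The Zehnder torus $\{\ell = 1/4\}$ is disjoint from its image under $-\id$. It therefore embeds in the smooth part of $\bT^4/\pm\id$. Resolve the sixteen singular points by symplectic cuts in small neighborhoods that miss this torus. The result is a symplectic form on the Kummer K3 surface that has a Zehnder torus.
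\end{proof}

\section{Aperiodic tubes from Zehnder tori}\label{sec:zehnder}

This section proves Proposition~\ref{prop:zehnder}. The tube is a flow box around a cross-section of the characteristic flow.

\begin{proof}[Proof of Proposition~\ref{prop:zehnder}]
Let $\sigma$ be the restriction of $\omega$ to the Zehnder torus. After reordering the coordinates, its kernel is spanned by a vector
$$v = (v', 1), \qquad v' \in \bR^{2n-2} \setminus \bQ^{2n-2}.$$
Write $\theta$ for the last coordinate. A neighborhood of a compact oriented hypersurface is determined symplectically by the restriction of the symplectic form \cite{Gotay}. So the torus has a neighborhood
$$\big(\bT^{2n-1} \times (-2\delta, 2\delta),\ \sigma + d\theta \wedge ds\big).$$
In this model, the Hamiltonian vector field of a function $h(s)$ is $h'(s)v$.

Fix a compactly supported $h$ with $h' = 1$ on $[-\delta, \delta]$. Let $\psi$ be the time-one map of $h/q$, where $q$ is a positive integer. It tends to the identity in $C^\infty$ as $q \to \infty$, and on $\{|s| \leq \delta\}$ it is translation by $v/q$.

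The subtorus $N = \{\theta = 0\} \subset \bT^{2n-1}$ is transverse to $v$, so $\sigma|_N$ is symplectic. Let $D$ have radius $\min(\delta, 1/(2q))$ and coordinates $(t,s)$. The map
$$N \times D \to M, \qquad (p, t, s) \mapsto (p + tv, s)$$
is an embedding and pulls $\omega$ back to $\sigma|_N + dt \wedge ds$. Let $W$ be its image.

On $\psi^j(W)$, the coordinate $\theta$ differs from $j/q$ by less than $1/(2q)$. These sets are therefore disjoint for $0 \leq j < q$. The map $\psi^q$ translates $W$ by $v$, which equals $(v', 0)$ modulo the lattice. So $\psi^q|_W = R \times \id$, where $R$ is translation by $v'$. This has no periodic points.
\end{proof}

\section{Aperiodic tubes from blow-ups}\label{sec:blowup}

This section proves Proposition~\ref{prop:blowup}. We first give a criterion for straightening a Hamiltonian diffeomorphism near an invariant torus. We then construct a diffeomorphism that satisfies it.

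\subsection{Flux and normal winding}

Let $T$ be an embedded symplectic torus of area $A$ and self-intersection zero in a closed symplectic four-manifold $M$. Let $f$ be a symplectomorphism of $M$ that preserves $T$ and acts trivially on $H_1(T; \bZ)$. We associate two homomorphisms to $f$:
$$\Flux_f: H_1(T;\bZ) \to \bR/A\bZ, \qquad \Wind_f: H_1(T;\bZ) \to \bZ.$$

For a loop $\gamma$, define $\Flux_f(\gamma)$ to be the area of a $2$-chain in $T$ with boundary $f(\gamma) - \gamma$. This depends only on $f|_T$. It is additive under composition and vanishes for Hamiltonian diffeomorphisms of $T$.

Next, choose a nowhere vanishing section $\sigma$ of the oriented normal bundle of $T$. Define $\Wind_f(\gamma)$ to be the number of turns that $df(\sigma(p))$ makes relative to $\sigma(f(p))$ as $p$ traverses $\gamma$. Two choices of $\sigma$ differ by a class $b \in H^1(T;\bZ)$. The resulting numbers differ by $\pm\langle b, \gamma - f(\gamma)\rangle = 0$, so the choice does not matter.

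\begin{lem}\label{lem:straighten}
Suppose that $f$ is Hamiltonian, that $\Wind_f = 0$, and that $\Flux_f$ takes a value of infinite order. Then $M$ has a Hamiltonian diffeomorphism with an aperiodic tube.
\end{lem}

\begin{proof}
By Moser's theorem we may regard $T$ as a flat torus with a constant area form. By the symplectic neighborhood theorem it has a product neighborhood $T \times D$, with coordinates $(p,z)$. We correct $f$ in $3$ steps.

\noindent\textbf{Step $1$:} We correct the restriction to $T$. Since $f|_T$ acts trivially on homology, it is smoothly isotopic to the identity. By Moser's argument, it is symplectically isotopic to the identity. Paths of translations realize every flux class in $H^1(T;\bR)$, and the endpoint of a symplectic isotopy of zero flux is Hamiltonian \cite[Chapter 10]{MS}. Hence
$$f|_T = k \circ R,$$
where $k$ is a Hamiltonian diffeomorphism of $T$ and $R$ is a translation. The translation has the same flux as $f$, so it has infinite order. It therefore has no periodic points.

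Pull a Hamiltonian for $k$ back to $T \times D$ and cut it off in $z$. This gives a Hamiltonian diffeomorphism of $M$ that equals $k \times \id$ near $T$. After composing $f$ on the left with its inverse, we have $f|_T = R$, and $\Wind_f$ is still zero.

\noindent\textbf{Step $2$:} We correct the derivative along $T$. The map $F = f \circ (R \times \id)^{-1}$ is defined near $T$ and fixes $T$ pointwise. Its derivative preserves the symplectic normal bundle, so along $T$ it has the form $\id \oplus B$ for a map $B: T \to \operatorname{Sp}(2,\bR)$.

The group $\operatorname{Sp}(2,\bR)$ is homotopy equivalent to a circle, and the class of $B$ in $H^1(T;\bZ)$ is $\Wind_f = 0$. Choose a smooth homotopy $B_t$ from the constant map $\id$ to $B$. For each $p$, the path $B_t(p)$ is generated by quadratic Hamiltonians $Q_t(p,z)$ in $z$.

Cut off $Q_t$ in $z$ and regard it as a Hamiltonian on $M$. Along $T$, its differential vanishes and its Hessian involves only the $z$-directions. So its flow fixes $T$ pointwise, with derivative $\id \oplus B_t$. After composing $f$ on the left with the inverse of the time-one map, we have $dF = \id$ along $T$.

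\noindent\textbf{Step $3$:} By Lemma~\ref{lem:cutoff}, some Hamiltonian diffeomorphism $k'$ of $M$ agrees with $F$ near $T$. Then $(k')^{-1} \circ f$ is Hamiltonian and equals $R \times \id$ on $T \times D'$ for a smaller disk $D'$. This is an aperiodic tube with $q = 1$.
\end{proof}

\begin{rem}\label{rem:rational}
The cylinder swept out by a loop $\gamma$ under a Hamiltonian isotopy has zero area. Closing it up with a chain in $T$ shows that $\Flux_f(\gamma)$ is represented by a period of $\omega$. If $\omega$ is rational, every period is a rational multiple of $A$. So the hypotheses of Lemma~\ref{lem:straighten} can hold only for irrational forms.
\end{rem}

\subsection{Pushing points around a cubic}

Let $\Sigma \subset \CP^2$ be a smooth cubic. It is a symplectic torus of area $3$ and self-intersection $9$. Identify it with $(\bR/\bZ \times \bR/3\bZ,\ dx \wedge dy)$, and let $\bA = \bR/\bZ \times [-1,1]$. The normal bundle is trivial over $\bA$, so there is a symplectic chart
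$$\bA \times D \hookrightarrow \CP^2$$
that meets $\Sigma$ exactly in $\bA \times \{0\}$. We use coordinates $(x,y,z)$ with $z \in D \subset \bC$.

Put $p_1 = (0, \frac12, 0)$ and $p_2 = (0, -\frac12, 0)$. Let $p_3, \ldots, p_9$ be distinct points of the form $(x, 0, 0)$ with $|x| < \frac14$. Given integers $m_1$ and $m_2$, choose functions $h$ and $m$, compactly supported in $(-1,1)$, such that:
\begin{itemize}
\item $h' = 1$ and $m = m_1$ near $y = \frac12$;
\item $h' = -1$ and $m = m_2$ near $y = -\frac12$;
\item $h = m = 0$ near $y = 0$.
\end{itemize}
Let $\chi$ be a radial cutoff function on $D$ that equals $1$ near the origin. Define
$$H = \big(h(y) + \pi m(y)|z|^2\big)\chi(z),$$
and extend it by zero to $\CP^2$. For small $|z|$, its flow is
\begin{equation}\label{eq:flow}
f_t(x,y,z) = \big(x + th'(y) + t\pi m'(y)|z|^2,\ y,\ e^{-2\pi i m(y)t}z\big).
\end{equation}
This flow preserves $\Sigma$. In unit time it moves $p_1$ and $p_2$ once around $\Sigma$ in opposite directions, and it fixes the other seven points. The map $f_1$ is the identity near each $p_i$.

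\begin{lem}\label{lem:isotopy}
For suitable $m_1$ and $m_2$, there is a smooth path of symplectomorphisms of $\CP^2$ from $\id$ to $f_1$, all of which are the identity on one fixed neighborhood of $\{p_1, \ldots, p_9\}$.
\end{lem}

\begin{proof}
Let $\Fr$ be the bundle of symplectic frames of $\CP^2$. Let $\cF \subset \Fr^9$ be the open set of tuples with distinct base points, and let $e = (e_1, \ldots, e_9) \in \cF$ consist of the coordinate frames at the $p_i$. There are $3$ steps.

\noindent\textbf{Step $1$:} We choose $m_1$ and $m_2$ so that the loop $t \mapsto df_t(e)$ is contractible in $\cF$. Since $\CP^2$ is simply connected, $\pi_1(\Fr)$ is generated by the image of $\pi_1(\operatorname{Sp}(4,\bR)) \cong \bZ$. By \eqref{eq:flow}, increasing $m_i$ by one multiplies the loop $df_t(e_i)$ by $\operatorname{diag}(1, e^{-2\pi it})$, which generates this group. So we can make the loops $df_t(e_1)$ and $df_t(e_2)$ contractible. The other seven are constant.

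The complement of $\cF$ in $\Fr^9$ is a finite union of closed submanifolds of codimension four. A generic null-homotopy therefore lies in $\cF$.

\noindent\textbf{Step $2$:} We join $\id$ to $f_1$ through symplectomorphisms that fix $e$. Choose a smooth homotopy $e(s,t)$ of loops in $\cF$ based at $e$, with $e(s,t) = e$ for $s$ near $0$ and $e(s,t) = df_t(e)$ for $s$ near $1$.

A Hamiltonian function induces a vector field on $\Fr$. Polynomials of degree at most two in a Darboux chart realize every tangent vector at a given frame. The nine base points are distinct, so locally in $(s,t)$ we can choose a smooth family of functions $H_{s,t}$ whose induced vector field at $e(s,t)$ is $\partial_t e(s,t)$. This condition is affine in $H_{s,t}$, so the local choices can be patched by a partition of unity in $(s,t)$. We may take $H_{0,t} = 0$ and $H_{1,t} = H$.

For fixed $s$, the flow of $H_{s,t}$ carries $e$ to $e(s,t)$. Its time-one map $g_s$ therefore fixes each $p_i$ and has derivative $\id$ there. Also $g_0 = \id$ and $g_1 = f_1$.

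\noindent\textbf{Step $3$:} Apply Lemma~\ref{lem:cutoff} at each $p_i$. This gives a smooth family $k_s$ of symplectomorphisms that agree with $g_s$ on a fixed neighborhood of the nine points. Both $g_0$ and $g_1$ are already the identity near these points, so we can arrange that $k_0 = k_1 = \id$. The required path is $k_s^{-1} \circ g_s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:blowup}}

\begin{proof}
Fix $H$ and a path as in Lemma~\ref{lem:isotopy}. In the chart $\bA \times D$, let $B_i$ be the closed round ball centered at $p_i$ of radius $\sqrt{\epsilon_i/\pi}$. Choose $\epsilon_0$ so small that, whenever all $\epsilon_i < \epsilon_0$:
\begin{itemize}
\item the balls are pairwise disjoint and miss $\{x = \frac12\}$;
\item $h'$ is constant on each ball;
\item the path from Lemma~\ref{lem:isotopy} is the identity near each ball.
\end{itemize}
Let $M$ be the symplectic blow-up along these balls, obtained by removing their interiors and collapsing the Hopf circles on their boundaries. Its symplectomorphism type depends only on the sizes \cite{McDuff}. We check the hypotheses of Lemma~\ref{lem:straighten} in $3$ steps.

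\noindent\textbf{Step $1$:} We define $f$ and $T$. The path from Lemma~\ref{lem:isotopy} descends to a symplectic isotopy of $M$ that is the identity near the exceptional spheres. Let $f$ be its endpoint, the map induced by $f_1$. Since $M$ is simply connected, $f$ is Hamiltonian.

The cubic meets $B_i$ in a disk $\Delta_i$ of area $\epsilon_i$ inside the complex line $\{z = 0\}$. Its proper transform $T \subset M$ is obtained by removing the interiors of these disks and collapsing their boundaries to points. It is an embedded symplectic torus, preserved by $f$, with
$$T \cdot T = 9 - 9 = 0, \qquad A = 3 - \epsilon_1 - \cdots - \epsilon_9.$$

The loops $\gamma_1 = \{y = \frac32\}$ and $\gamma_2 = \{x = \frac12\}$ avoid the disks and generate $H_1(T;\bZ)$. The map $f$ is the identity near $\gamma_1$, so it remains to study $\gamma_2$.

\noindent\textbf{Step $2$:} We compute the flux. In $\bA$, the cycle $f_1(\gamma_2) - \gamma_2$ bounds the chain
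$$Z: [0,1] \times [-1,1] \to \bA, \qquad Z(t,y) = \big(\tfrac12 + th'(y),\ y\big).$$
The area of $Z$ is $\int_{-1}^1 h'(y)\,dy = 0$. It covers $\Delta_1$ with degree $1$, covers $\Delta_2$ with degree $-1$, and misses the other disks. Removing these two disks from $Z$ gives a chain $Z'$ in $\bA \setminus \bigcup_i \operatorname{Int}(\Delta_i)$ with
\begin{equation}\label{eq:chain}
\partial Z' = f_1(\gamma_2) - \gamma_2 - \partial\Delta_1 + \partial\Delta_2, \qquad \int_{Z'} \omega = \epsilon_2 - \epsilon_1.
\end{equation}
The circles $\partial\Delta_i$ collapse in $T$. So $f$ acts trivially on $H_1(T;\bZ)$, and
$$\Flux_f(\gamma_2) = \epsilon_2 - \epsilon_1 \in \bR/A\bZ.$$
By \eqref{eq:irrational}, this element has infinite order.

\noindent\textbf{Step $3$:} We show that the normal winding vanishes. Let $\sigma$ be a nowhere vanishing section of the normal bundle of $T$. Using the coordinate $z$, regard its restriction to $\bA \setminus \bigcup_i \Delta_i$ as a function with values in $\bC^*$.

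We claim that $\sigma$ has winding number $1$ around each $\Delta_i$. Let $\zeta$ be the complex coordinate $x + iy$, recentered at $p_i$. The infinitesimal unitary rotation $(\zeta, z) \mapsto (-z, \zeta)$ induces a smooth vector field near the exceptional sphere. It tilts the line $\{z = 0\}$, so it is transverse to $T$, including at the point where $T$ meets the sphere. Its normal component is the function $\zeta$, which has winding number $1$. Any two nowhere vanishing sections over a disk in $T$ are homotopic, and the claim follows.

By \eqref{eq:chain}, the winding number of $\sigma$ along the cycle $f_1(\gamma_2) - \gamma_2$ is $1 - 1 = 0$. The map $f$ is the identity near the part of $\gamma_2$ outside $\bA$. So by \eqref{eq:flow}, $\Wind_f(\gamma_2)$ is the winding number along $\gamma_2 \cap \bA$ of the function
$$p \longmapsto e^{-2\pi i m(y)} \cdot \frac{\sigma(p)}{\sigma(f_1(p))}.$$
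The first factor contributes zero because $m(-1) = m(1) = 0$. We have just shown that the second contributes zero. Hence $\Wind_f = 0$, and Lemma~\ref{lem:straighten} completes the proof.
\end{proof}

\section{Low-action curves without topological bounds}\label{sec:curves}

This section proves Theorems~\ref{thm:invariance} and \ref{thm:nocurves}. The main observation is that the square root of the local area of a curve changes slowly as one moves along the flow, at a rate controlled by the square root of the action.

\subsection{Transport of local area}

Fix $(\eta, J) \in \cD(Y)$ and a $J$-holomorphic curve $u$. Put $\Theta = da \wedge \lambda$. At an immersed point, let $e$ be a unit tangent vector to the curve. Split it as $e = e' + e''$, with $e' \in \operatorname{Span}(\partial_a, R_\eta)$ and $e'' \in \xi$. This splitting is orthogonal and $J$-invariant. If $\mu$ denotes the area measure on $C$, then
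\begin{equation}\label{eq:area}
u^*\Theta = |e'|^2\,d\mu, \qquad u^*\omega = |e''|^2\,d\mu, \qquad d\mu = u^*\Theta + u^*\omega.
\end{equation}
The non-immersed points are discrete and do not affect any of the integrals below.

For a smooth compactly supported function $f$ on $\bR \times Y$, define
$$m(f) = \int_C u^*(f^2\,\Theta) \geq 0.$$
This is finite because $u$ is proper.

\begin{lem}\label{lem:transport}
There is a stable constant $c_1$ with the following property. Let $V$ be $\partial_a$ or $R_\eta$, let $\Phi^t$ be its flow on $\bR \times Y$, and put $f_t = f \circ \Phi^{-t}$. If $E > 0$ and $\cA(u) \leq E$, then for $|t| \leq 1$,
$$\sqrt{m(f_t)} \geq \sqrt{m(f)} - c_1\|f\|_{C^1}\sqrt{E}.$$
\end{lem}

\begin{proof}
Let $\nu = \Theta(V, -)$, so that $\nu = \lambda$ or $\nu = -da$. For a compactly supported function $F$, write
$$dF = (\partial_a F)\,da + (R_\eta F)\,\lambda + d_\xi F,$$
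where $d_\xi F$ vanishes on $\partial_a$ and $R_\eta$. For either choice of $V$,
$$d(F\nu) = (VF)\,\Theta + d_\xi F \wedge \nu + F\,d\nu.$$
Take $F = f_t^2$. Since $u$ is proper and $C$ has no boundary, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\frac{d}{dt}m(f_t) = -\int_C u^*\big((VF)\,\Theta\big) = \int_C u^*\big(d_\xi F \wedge \nu + F\,d\nu\big).
\end{equation}

The form $\nu$ vanishes on $\xi$, and $d\nu(\partial_a, R_\eta) = 0$. Therefore
\begin{align*}
|(d_\xi F \wedge \nu)(e, Je)| &\leq 4\,|f_t|\,|df_t|\,|e'|\,|e''|, \\
|d\nu(e, Je)| &\leq \|d\lambda\|_{C^0}\big(2|e'|\,|e''| + |e''|^2\big).
\end{align*}
Put $b = \sup_{|t| \leq 1}\|f_t\|_{C^1}$, which is at most a stable multiple of $\|f\|_{C^1}$. We may assume that $b > 0$. By \eqref{eq:area} and the Cauchy--Schwarz inequality,
$$\int_C |f_t|\,|e'|\,|e''|\,d\mu \leq \sqrt{m(f_t)E}, \qquad \int_C f_t^2\,|e''|^2\,d\mu \leq b^2E.$$
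Substituting into \eqref{eq:stokes}, we find a stable constant $c_2$ such that
$$\Big|\frac{d}{dt}m(f_t)\Big| \leq c_2\,b\sqrt{E}\,\big(\sqrt{m(f_t)} + b\sqrt{E}\big) \leq 2c_2\,b\sqrt{E}\,\sqrt{m(f_t) + b^2E}.$$
Thus $t \mapsto \sqrt{m(f_t) + b^2E}$ is Lipschitz with constant $c_2\,b\sqrt{E}$. For $|t| \leq 1$, it follows that
$$\sqrt{m(f_t)} + b\sqrt{E} \geq \sqrt{m(f_t) + b^2E} \geq \sqrt{m(f)} - c_2\,b\sqrt{E}.$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariance}}

We use the monotonicity lemma \cite[Chapter II]{Hummel} in the following form. There are stable constants $c_0 > 0$ and $r_0 \in (0,1)$ such that a $J$-holomorphic curve through a point $p$ has area at least $c_0r^2$ in the ball $B_r(p)$, for every $r \leq r_0$. These constants do not depend on the topology of the curve.

\begin{proof}
Fix $p \in u(C)$ and a number $E > 0$ with $\cA(u) \leq E$. For $r \leq r_0$, choose $f$ equal to $1$ on $B_r(p)$ and supported in $B_{2r}(p)$, with $\|f\|_{C^1}$ at most a stable multiple of $1/r$. By monotonicity and \eqref{eq:area}, we have $m(f) + E \geq c_0r^2$. Lemma~\ref{lem:transport} then gives a stable constant $c_3$ such that
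$$\sqrt{m(f_t)} \geq \sqrt{c_0}\,r - c_3\sqrt{E}/r \qquad \text{for } |t| \leq 1.$$

Fix $c_4$ with $c_4^2 > c_3/\sqrt{c_0}$, and put $\epsilon = (r_0/c_4)^4$. If $E \leq \epsilon$, we may take $r = c_4E^{1/4}$, and then $m(f_t) > 0$. So $u(C)$ meets the support of $f_t$. This support lies in $\Phi^t(B_{2r}(p))$, and hence within a stable multiple of $r$ from $\Phi^t(p)$. The theorem follows by taking $E = \cA(u)$ when the action is positive, and by letting $E \to 0$ when it is zero.
\end{proof}

\subsection{Limit sets and crossing energy}

The next two corollaries are versions of \cite[Theorems 4 and 5]{CGP} without topological hypotheses. Bounds of the second kind originate in work of Ginzburg--G\"urel; see \cite{GG}.

Put $X = (-1,1) \times Y$. The \emph{slice} of $u$ at height $s$ is the closed set
$$\{(a,y) \in X : (a + s, y) \in u(C)\}.$$
A sequence of closed subsets of $X$ \emph{converges} to $S$ if every point of $S$ is a limit of points chosen from these sets, and every subsequential limit in $X$ of such points lies in $S$. Every sequence of closed sets has a convergent subsequence.

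\begin{cor}\label{cor:limit}
Suppose that $(\eta_k, J_k) \to (\eta, J)$, and that $u_k$ are $J_k$-holomorphic curves with $\cA(u_k) \to 0$. Then any limit $S$ of slices of the $u_k$ has the form $(-1,1) \times \Lambda$, where $\Lambda$ is a non-empty compact set invariant under $\phi^t_\eta$.
\end{cor}

\begin{proof}
Let $(a,y) \in S$ and $|t| \leq 1$. Apply Theorem~\ref{thm:invariance} at points of the slices that converge to $(a,y)$. Since the constants are stable, $S$ contains $(a, \phi^t_\eta(y))$. It also contains $(a + t, y)$ whenever this point lies in $X$. So $S$ has the stated form, with $\Lambda$ compact and invariant.

For large $k$, the distance bound in Theorem~\ref{thm:invariance} is less than $1/4$. Applying the theorem repeatedly with $t = \pm 1/2$, we see that the heights of points on $u_k$ meet every closed interval of length one. So every slice meets the compact set $[-1/2, 1/2] \times Y$, and $\Lambda$ is non-empty.
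\end{proof}

\begin{cor}\label{cor:crossing}
Let $\Lambda$ be a non-empty locally maximal set for $\phi^t_\eta$, and suppose that its closed $\delta$-neighborhood $V_\delta$ is isolating. There is a stable constant $\hbar > 0$ such that $\cA(u) \geq \hbar$ for every curve $u$ that has a slice contained in $(-1,1) \times V_\delta$ but is not contained in $\bR \times V_\delta$.
\end{cor}

\begin{proof}
Otherwise, there are pairs $(\eta_k, J_k) \to (\eta, J)$ and $J_k$-holomorphic curves $u_k: C_k \to \bR \times Y$ of this kind with $\cA(u_k) \to 0$. Define
$$w_k(s) = \sup_{(a,y) \in u_k(C_k)} \max(0, 1 - |a - s|) \cdot \dist(y, \Lambda).$$
This is a Lipschitz function of $s$. By hypothesis it takes a value at most $\delta$ and a value greater than $\delta$. Choose $s_k$ with $w_k(s_k) = \delta$. By Corollary~\ref{cor:limit}, a subsequence of the slices at $s_k$ converges to $(-1,1) \times \Lambda'$ for a compact invariant set $\Lambda'$.

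For each $y \in \Lambda'$, the point $(0,y)$ is a limit of points of these slices. Hence $\dist(y, \Lambda) \leq \delta$. Since $V_\delta$ is isolating, $\Lambda' \subseteq \Lambda$.

On the other hand, the $k$-th slice contains a point $(a_k, y_k)$ with
$$(1 - |a_k|)\dist(y_k, \Lambda) \geq \delta/2.$$
These points lie in a compact subset of $X$. A limit point of them gives a point of $\Lambda'$ at distance at least $\delta/2$ from $\Lambda$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nocurves}}

\begin{proof}
Let $\Lambda \subset Y$ be the suspension of the locally maximal set constructed in \S\ref{sec:dynamics}. It is non-empty, proper and locally maximal, and it contains every closed orbit of $R_\eta$. Choose $\delta$ so that $V_\delta$ is isolating and $O = Y \setminus V_\delta$ is non-empty. Take $\hbar$ from Corollary~\ref{cor:crossing}.

Fix $d$. If $\eta'$ is close enough to $\eta$, then every closed orbit of $R_{\eta'}$ of period at most $d$ lies in $V_{\delta/2}$. Indeed, $R_\eta$ has no zeros, so the periods are bounded below, and a sequence of exceptions would subconverge to a closed orbit of $R_\eta$ outside $\Lambda$.

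A curve that is positively asymptotic to these orbits therefore has a slice contained in $(-1,1) \times V_\delta$. If it also meets $\bR \times O$, then Corollary~\ref{cor:crossing} gives $\cA(u) \geq \hbar$.
\end{proof}

\appendix

\section{Cutting off symplectic germs}

We include the standard generating function argument that was used twice in \S\ref{sec:blowup}.

\begin{lem}\label{lem:cutoff}
Let $P$ be a point or a flat symplectic $2$-torus. Let $F_s$, for $s \in [0,1]$, be a smooth family of symplectic embeddings of a neighborhood of $P \times \{0\}$ into $P \times \bR^{2k}$. Assume that $F_s = \id$ and $dF_s = \id$ along $P \times \{0\}$.

Then for every sufficiently small $\delta > 0$, there is a smooth family $k_s$ of Hamiltonian diffeomorphisms, generated by Hamiltonians supported in $P \times B_\delta(0)$, such that:
\begin{enumerate}[(a)]
\item $k_s = F_s$ on a neighborhood of $P \times \{0\}$ that is independent of $s$;
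\item $k_s = \id$ whenever $F_s$ is the identity on $P \times B_\delta(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use linear Darboux coordinates $(x,y)$ on the universal cover of $P \times \bR^{2k}$, and write $z$ for the $\bR^{2k}$-component of a point. Lift $F_s$ to the map $(x,y) \mapsto (X,Y)$ that fixes $\{z = 0\}$ pointwise. Near $\{z = 0\}$, the pair $(x,Y)$ is also a coordinate system. In it, the $1$-form
$$(X - x)\,dY + (y - Y)\,dx$$
is closed, is invariant under deck transformations, and has coefficients $O(|z|^2)$. It therefore descends to a closed form near $P \times \{0\}$ that vanishes on $P \times \{0\}$. So it equals $dS_s$ for a smooth family of functions $S_s = O(|z|^3)$.

Let $\beta$ be a cutoff function supported in the unit ball and equal to $1$ near the origin. The functions $\widetilde S_s = \beta(z/\delta)S_s$ have $C^2$ norm $O(\delta)$. For small $\delta$ and each $\tau \in [0,1]$, the equations
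$$X = x + \tau\,\partial_Y\widetilde S_s(x,Y), \qquad y = Y + \tau\,\partial_x\widetilde S_s(x,Y)$$
define a symplectomorphism supported in $P \times B_\delta(0)$. By the Hamilton--Jacobi equation, these form a Hamiltonian isotopy in $\tau$, generated by functions supported in the same set \cite[Chapter 9]{MS}. Let $k_s$ be its endpoint. Property (a) holds because $\widetilde S_s = S_s$ near $P \times \{0\}$, and (b) holds because $\widetilde S_s = 0$ in that case.
\end{proof}

\end{document}
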